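\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ox}{\otimes}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\dP}{\mathrm{d}_\Psi}
\newcommand{\pairing}[2]{\langle #1\mathbin{|}#2\rangle}
\newcommand{\nablar}{\overrightarrow{\nabla}}
\newcommand{\nablal}{\overleftarrow{\nabla}}
\newcommand{\alphar}{\overrightarrow{\alpha}}
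\newcommand{\alphal}{\overleftarrow{\alpha}}
\DeclareMathOperator{\IM}{Im}

\title{Levi-Civita connections beyond centred bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finitely generated projective module of noncommutative one-forms, with a strongly non-degenerate Hermitian inner product, carries an Hermitian torsion-free connection if and only if the exterior derivative of the quantum metric vanishes. No centredness, braiding, positivity, or compatibility of the inner product with the left action is needed. For the braiding defined by the junk projection, we show that Hermitian torsion-free $\dagger$-bimodule connections are always unique in the positive definite case. Under a cyclicity or trace hypothesis we decide when they exist and give closed formulae. The existence and uniqueness theorem of Flamant, Mesland and Rennie for centred bimodules is a special case.
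\end{abstract}

\section{Introduction}

The known versions of the fundamental theorem of Riemannian geometry for a noncommutative algebra $\A$ place substantial restrictions on the bimodule $\Omega$ of one-forms. Flamant, Mesland and Rennie \cite[Theorem 4.24]{FMR}, extending \cite{BGM,BGL}, obtain a unique Hermitian torsion-free $\dagger$-bimodule connection when $\Omega$ is centred, the two-forms are defined by the canonical flip, and the inner product is strongly non-degenerate, symmetric and balanced. Here \emph{balanced} means that $\pairing{a\omega}{\eta}=\pairing{\omega}{a^*\eta}$. The purpose of this paper is to find out what remains true without these restrictions.

Two general existence criteria for Hermitian torsion-free connections are available. Mesland and Rennie \cite{MRLC,MRW} allow non-centred bimodules. They need a local subalgebra of a $C^*$-algebra, a positive definite balanced inner product, and a projection $\Psi$ on two-tensors, and their criterion, called $\dagger$-concordance, is phrased through the two-projection problem for $\Psi\ox1$ and $1\ox\Psi$. Arnlind and Hildebrandsson \cite{AH25} work algebraically with derivation based calculi, and their criterion involves the range of an operator built from the inner product. They also attach a two-form $\rho$ to the inner product, show that $\dee\rho=0$ is necessary, and show that it is sufficient when $\Omega$ is free with a basis dual to a basis of derivations. Other results concern particular classes of algebras, such as braided commutative algebras \cite{Weber,Aschieri}, cocycle deformations and quantum flag manifolds \cite{BGG}, path algebras \cite{AH26}, and deformations to first order \cite[Proposition 5.8]{BM14}.

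Our first main result, Theorem \ref{thm:main}, settles this existence problem for every calculus with finitely generated projective one-forms and every strongly non-degenerate inner product. The inner product determines a quantum metric $G=\sum_i\omega_i\ox\eta_i$, and an Hermitian torsion-free connection exists if and only if
\[
\sum_i\big(\dee\omega_i\wedge\eta_i-\omega_i\wedge\dee\eta_i\big)=0
\]
in the quadratic algebra determined by the one- and two-forms. When $\dee$ extends to that algebra, as it does for the maximal prolongation of any first order calculus, the condition says that $\rho=\wedge G$ is closed. Every quantum symmetric metric then has an Hermitian torsion-free connection.

These connections are not unique, even on a manifold, and the remedy in \cite{MRLC,FMR} is to ask for a $\sigma$-$\dagger$-bimodule connection. We study this condition for $\sigma=2\Psi-1$, assuming neither centredness nor the braid relation. Theorem \ref{thm:unique} shows that uniqueness always holds for positive definite inner products, which removes the injectivity hypothesis of \cite[Theorem 5.14]{MRLC} for this braiding. It also gives uniqueness for a class of indefinite inner products that we call cyclic. For these, Theorem \ref{thm:exist} identifies the exact obstruction to correcting an Hermitian bimodule connection to a torsion-free one, and Corollary \ref{cor:natural} deduces the conclusion and the formula of \cite[Theorem 4.24]{FMR} from weaker hypotheses. Given a suitable trace, Theorem \ref{thm:trace} provides a necessary and sufficient condition that involves no auxiliary connection.

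For centred derivation based calculi, Theorem \ref{thm:centred} extends the sufficiency of $\dee\rho=0$ from free to projective modules. It also extends the existence and uniqueness theorem of \cite{FMR} to inner products that are not balanced, with the reality condition of \cite{AW} replacing the bimodule condition. Finally, Example \ref{eg:pauli} shows that the obstruction for bimodule connections can be nonzero even when $\sigma$ satisfies the braid relation and Hermitian torsion-free connections exist.

Section \ref{sec:background} fixes the setting, and Section \ref{sec:HTF} proves the general existence theorem. Bimodule connections are the subject of Section \ref{sec:LC}. We make no claim there about braidings with $\sigma^2\neq1$. The facts we need about inner product modules are proved in Appendix \ref{sec:app}. All algebras are unital complex $*$-algebras.

\section{Background}
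\label{sec:background}

We use the conventions of \cite{MRLC,FMR}, with fewer assumptions on the inner product and the two-forms.

\subsection{Modules of differential forms}

Throughout, $(\Omega,\dagger)$ is a first order differential structure over $\A$. Thus $\Omega$ is an $\A$-bimodule with an antilinear involution satisfying $(a\omega b)^\dagger=b^*\omega^\dagger a^*$, and $\dee:\A\to\Omega$ is a derivation such that $\dee(a^*)=-(\dee a)^\dagger$ and the forms $a\,\dee b$ span $\Omega$. We always assume that $\Omega$ is finitely generated and projective as a right module. Tensor products are taken over $\A$. We put $T^k=\Omega^{\ox k}$ and $(u_1\ox\cdots\ox u_k)^\dagger=u_k^\dagger\ox\cdots\ox u_1^\dagger$. The elements of $T^k$ commuting with $\A$ are called central and form the space $\cZ(T^k)$. We say that $\Omega$ is \emph{centred} if it is generated by $\cZ(\Omega)$.

\begin{definition}
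An \emph{inner product} on $\Omega$ is a biadditive map $\pairing{\cdot}{\cdot}:\Omega\times\Omega\to\A$ with $\pairing{\omega}{\eta a}=\pairing{\omega}{\eta}a$ and $\pairing{\omega}{\eta}^*=\pairing{\eta}{\omega}$ which is strongly non-degenerate. This means that, for
\[
(\omega,\eta):=\pairing{\omega^\dagger}{\eta},
\]
the map $\omega\mapsto(\omega,\cdot)$ is a bijection from $\Omega$ to the right module maps $\Omega\to\A$. The inner product is \emph{balanced} if $(\omega a,\eta)=(\omega,a\eta)$ for all $\omega,\eta\in\Omega$ and $a\in\A$.
\end{definition}

We fix an inner product, not necessarily balanced. It satisfies $(a\omega,\eta b)=a(\omega,\eta)b$ and $(\omega,\eta)^*=(\eta^\dagger,\omega^\dagger)$. A one-form can be contracted with either end of a tensor, by $(t\ox u,\omega):=t(u,\omega)$ and $(\omega,u\ox t):=(\omega,u)t$. For $A\in T^{k+1}$ we write $\alphar(A)\omega=(A,\omega)$ and $\alphal(A)\omega=(\omega,A)$, so that
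\begin{equation}
\label{eq:alpha-dag}
\dagger\circ\alphar(A)\circ\dagger=\alphal(A^\dagger).
\end{equation}
By Lemma \ref{lem:app}, $\alphar$ identifies $T^{k+1}$ with the right module maps $\Omega\to T^k$, and the \emph{quantum metric} $G=\sum_i\omega_i\ox\eta_i:=\alphar^{-1}(\mathrm{Id}_\Omega)$ satisfies
\begin{equation}
\label{eq:G}
G^\dagger=G,\qquad \omega=\sum_i\omega_i(\eta_i,\omega)=\sum_i(\omega,\omega_i)\eta_i\quad\text{for all }\omega\in\Omega.
\end{equation}
The symbols $\omega_i,\eta_i$ keep this meaning below.

The junk two-tensors are the sums $\sum_j\dee a_j\ox\dee b_j$ for which $\sum_ja_j\dee b_j=0$. They form a $\dagger$-invariant sub-bimodule $JT^2\subset T^2$.

\begin{definition}
A \emph{module of relations} is a $\dagger$-invariant sub-bimodule $K$ with $JT^2\subset K\subset T^2$. The associated two- and three-forms are
\[
\Lambda^2=T^2/K,\qquad\Lambda^3=T^3/(K\ox\Omega+\Omega\ox K).
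\]
We write $\wedge$ for the quotient maps and for the induced products.
\end{definition}

Since $JT^2\subset K$, the formula $\dee(a\,\dee b)=\dee a\wedge\dee b$ defines a map $\dee:\Omega\to\Lambda^2$, and
\begin{equation}
\label{eq:leibniz}
\dee(a\omega b)=\dee a\wedge\omega b+a(\dee\omega)b-a\omega\wedge\dee b,\qquad\dee(\omega^\dagger)=(\dee\omega)^\dagger.
\end{equation}
By \eqref{eq:leibniz} there is a well-defined linear map
\[
\dee_2:T^2\to\Lambda^3,\qquad\dee_2(\omega\ox\eta)=\dee\omega\wedge\eta-\omega\wedge\dee\eta.
\]
We call $K$ \emph{differential} if $\dee_2(K)=0$, in which case $\dee_2$ descends to $\dee:\Lambda^2\to\Lambda^3$.

\begin{remark}
Any differential graded $*$-algebra generated by $\A$, with one-forms $\Omega$, gives a module of relations, namely the kernel of the product on $T^2$. It is differential whenever the degree three part of the algebra is $\Lambda^3$. The module $K=JT^2$, which gives the maximal prolongation \cite{BMbook}, is always differential because $\dee_2(\dee a\ox\dee b)=0$.
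\end{remark}

\subsection{Connections on differential forms}

A \emph{connection} is a $\C$-linear map $\nablar:\Omega\to T^2$ with $\nablar(\omega a)=\nablar(\omega)a+\omega\ox\dee a$. Any two connections differ by $\alphar(A)$ for a unique $A\in T^3$. The conjugate $\nablal:=-\dagger\circ\nablar\circ\dagger$ satisfies $\nablal(a\omega)=a\nablal\omega+\dee a\ox\omega$.

\begin{definition}
A connection is \emph{torsion-free} if $\wedge\circ\nablar=-\dee$. It is \emph{Hermitian} if
\begin{equation}
\label{eq:herm}
\dee(\omega,\eta)=(\omega,\nablar\eta)+(\nablal\omega,\eta)\quad\text{for all }\omega,\eta\in\Omega.
\end{equation}
\end{definition}

Replacing $\omega$ by $\omega^\dagger$ turns \eqref{eq:herm} into the usual condition $\dee\pairing{\omega}{\eta}=\pairing{\omega}{\nablar\eta}-\pairing{\nablar\omega}{\eta}$. By \eqref{eq:leibniz}, a torsion-free connection has $\wedge\circ\nablal=\dee$.

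\section{Hermitian torsion-free connections}
\label{sec:HTF}

In this section the module of relations $K$ and the inner product are arbitrary.

\subsection{The obstruction to existence}

Our argument is a noncommutative form of the classical proof that a non-degenerate two-form is parallel for some torsion-free connection exactly when it is closed \cite{Tondeur}. For any connection, the two Leibniz rules show that $\omega\ox\eta\mapsto\nablar\omega\ox\eta+\omega\ox\nablal\eta$ is well-defined on $T^2$. We denote its value on $G$ by
\[
N(\nablar):=\sum_i\big(\nablar\omega_i\ox\eta_i+\omega_i\ox\nablal\eta_i\big)\in T^3.
\]
For modules with a frame, the first part of the next lemma is \cite[Proposition 2.30]{MRLC}.

\begin{lemma}
\label{lem:N}
Let $\nablar$ be a connection and $A\in T^3$.
\begin{enumerate}
\item $\nablar$ is Hermitian if and only if $N(\nablar)=0$.
\item $N(\nablar)^\dagger=-N(\nablar)$ and $N(\nablar+\alphar(A))=N(\nablar)+A-A^\dagger$.
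\item If $\nablar$ is torsion-free, then $\wedge N(\nablar)=-\dee_2G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N=N(\nablar)$. Applying $\nablar$ and $\nablal$ to the expansions \eqref{eq:G} gives
\[
\sum_i\nablar(\omega_i)(\eta_i,\eta)=\nablar\eta-\sum_i\omega_i\ox\dee(\eta_i,\eta),\qquad
\sum_i(\omega,\omega_i)\nablal\eta_i=\nablal\omega-\sum_i\dee(\omega,\omega_i)\ox\eta_i.
\]
As $\sum_i(\omega,\omega_i)(\eta_i,\eta)=(\omega,\eta)$, it follows that
\[
(\omega,(N,\eta))=(\omega,\nablar\eta)+(\nablal\omega,\eta)-\dee(\omega,\eta).
\]
This proves 1, because $N=\sum_{i,j}\omega_i\ox(\eta_i,(N,\omega_j))\ox\eta_j$.

The definition of $\nablal$ gives $N^\dagger=-\sum_i\big(\nablar(\eta_i^\dagger)\ox\omega_i^\dagger+\eta_i^\dagger\ox\nablal(\omega_i^\dagger)\big)$, which is $-N$ because $G^\dagger=G$. Adding $\alphar(A)$ to $\nablar$ adds $-\alphal(A^\dagger)$ to $\nablal$, by \eqref{eq:alpha-dag}. So $N$ changes by
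\[
\sum_i(A,\omega_i)\ox\eta_i-\sum_i\omega_i\ox(\eta_i,A^\dagger)=A-A^\dagger.
\]
This proves 2, and 3 follows from $\wedge\circ\nablar=-\dee$ and $\wedge\circ\nablal=\dee$.
\end{proof}

\begin{lemma}
\label{lem:TF}
Torsion-free connections exist. If $\nablar$ is torsion-free, then $\nablar+\alphar(A)$ is torsion-free if and only if $A\in K\ox\Omega$.
\end{lemma}

\begin{proof}
Choose $t_i\in T^2$ with $\wedge t_i=\dee\omega_i$. Then
\begin{equation}
\label{eq:TF}
\nablar\omega=\sum_i\big(\omega_i\ox\dee(\eta_i,\omega)-t_i(\eta_i,\omega)\big)
\end{equation}
is a connection, and applying \eqref{eq:leibniz} to $\omega=\sum_i\omega_i(\eta_i,\omega)$ shows that it is torsion-free. For the second claim, $\alphar(A)$ takes values in $K$ if $A\in K\ox\Omega$, and the converse follows from $A=\sum_i\alphar(A)\omega_i\ox\eta_i$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $(\Omega,\dagger)$ be a first order differential structure with $\Omega$ finitely generated projective, let $K$ be a module of relations, and let $G$ be the quantum metric of a strongly non-degenerate inner product. An Hermitian torsion-free connection exists if and only if
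\[
\dee_2G=0\quad\text{in }\Lambda^3.
\]
If $K$ is differential, this says that $\rho=\wedge G$ is closed. When they exist, the Hermitian torsion-free connections form an affine space over the real vector space $\{B\in(K\ox\Omega)\cap(\Omega\ox K):B^\dagger=B\}$.
\end{theorem}

\begin{proof}
Necessity follows from parts 1 and 3 of Lemma \ref{lem:N}. Suppose that $\dee_2G=0$, take any torsion-free connection $\nablar$, and put $N=N(\nablar)$. Then $\wedge N=0$, so $N=N_1+N_2$ with $N_1\in K\ox\Omega$ and $N_2\in\Omega\ox K$. Since $K$ is $\dagger$-invariant,
\[
A:=\tfrac12(N_2^\dagger-N_1)\in K\ox\Omega.
\]
Hence $\nablar+\alphar(A)$ is torsion-free. It is Hermitian by Lemma \ref{lem:N}, since $A-A^\dagger=\frac12(N^\dagger-N)=-N$.

By the two lemmas, adding $\alphar(B)$ preserves both properties exactly when $B\in K\ox\Omega$ and $B=B^\dagger$. Such a $B$ also lies in $(K\ox\Omega)^\dagger=\Omega\ox K$.
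\end{proof}

\subsection{Symmetric inner products}

Following \cite{BMbook}, we call the inner product \emph{symmetric} if $\wedge G=0$.

\begin{corollary}
\label{cor:sym}
An Hermitian torsion-free connection exists in each of the following cases:
\begin{enumerate}
\item $\Lambda^3=0$;
\item $K$ is differential and the inner product is symmetric;
\item $G=\sum_j\dee a_j\ox\dee b_j$ for some $a_j,b_j\in\A$, for instance if $G$ is a junk tensor.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case $\dee_2G=0$.
\end{proof}

For invertible $k\in\A$, the conformally rescaled inner product $\pairing{k^{-1}\omega}{k^{-1}\eta}$ has quantum metric $kGk^*$. Case 2 is therefore stable under all conformal rescalings, although these need not preserve balancedness.

\begin{remark}
In the setting of \cite{MRLC} we have $K=\IM\Psi$, and $G=\sum_jx_j\ox x_j^\dagger$ for a frame $(x_j)$. Identify $\Lambda^2$ with $\IM(1-\Psi)$ and put $W=\sum_j\dee x_j\ox x_j^\dagger$. The condition of Theorem \ref{thm:main} becomes
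\[
W-W^\dagger\in\IM(\Psi\ox1)+\IM(1\ox\Psi).
\]
For concordant structures, existence is equivalent to $\dagger$-concordance \cite[Theorem 2.5]{MRW}. So for these structures $\dagger$-concordance means exactly that $\dee_2G=0$, and it is automatic in the cases of Corollary \ref{cor:sym}.
\end{remark}

\section{Levi-Civita connections}
\label{sec:LC}

Let $\Psi:T^2\to T^2$ be an idempotent bimodule map that commutes with $\dagger$ and has $JT^2\subset\IM\Psi$. We take $K=\IM\Psi$, identify $\Lambda^2$ with $\IM(1-\Psi)$, and write $\dP:\Omega\to T^2$ for the exterior derivative. The torsion of a connection is then the right module map $(1-\Psi)\nablar+\dP$. Put $\sigma=2\Psi-1$, and write $\sigma_j$ for $\sigma$ acting on the factors $j,j+1$ of a tensor.

Except in subsection \ref{subsec:centred}, we assume that the inner product is balanced. Then $c(\omega\ox\eta):=(\omega,\eta)$ is a bimodule map, equal to $-g$ in the notation of \cite{FMR}, and $c_j$ denotes $c$ acting on the factors $j,j+1$. The pairing extends to $T^k\times T^k$ by the recursion $(s\ox u,v\ox t)=(s(u,v),t)$, and $\pairing{s}{t}=(s^\dagger,t)$ is the usual inner product on $T^k$.

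\begin{definition}
A connection is a \emph{$\sigma$-$\dagger$-bimodule connection} if $\sigma\circ\nablar=\nablal$. It is a \emph{Levi-Civita connection} if it is also Hermitian and torsion-free. A \emph{Koszul connection} is an Hermitian connection with $\nablal-\nablar=2\dP$.
\end{definition}

A torsion-free connection satisfies $\sigma\circ\nablar=\nablar+2\dP$. Hence the Levi-Civita connections are exactly the torsion-free Koszul connections.

\subsection{Uniqueness of the Levi-Civita connection}

By Lemma \ref{lem:app}, both $\alphar$ and $\alphal$ identify $\cZ(T^3)$ with the bimodule maps $\Omega\to T^2$. We obtain a bijection
\[
R:=\alphar^{-1}\circ\alphal:\cZ(T^3)\to\cZ(T^3).
\]
This is the rotation familiar from planar algebras \cite{Jones}. It depends only on the inner product, and it replaces the cyclic permutation of indices.

\begin{lemma}
\label{lem:R}
For $B\in\cZ(T^3)$ and $t\in T^3$ we have
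\[
(RB)^\dagger=R^{-1}(B^\dagger),\qquad R\sigma_2B=\sigma_1RB,\qquad(R^3B,t)=(t,B).
\]
\end{lemma}

\begin{proof}
Conjugating $\alphar(RB)=\alphal(B)$ by $\dagger$ gives $\alphal((RB)^\dagger)=\alphar(B^\dagger)$, which is the first identity. The second follows from $\alphal(\sigma_2B)=\sigma\circ\alphal(B)=\sigma\circ\alphar(RB)=\alphar(\sigma_1RB)$. For $C\in T^3$ and $x,y,z\in\Omega$ we have
\[
(\alphal(C)x,y\ox z)=(x,(\alphar(C)y,z)),\qquad(x,(\alphal(C)y,z))=(x\ox y,\alphar(C)z).
\]
Indeed, for $C=u\ox v\ox w$ both sides of the first equation are $(x,u)(v(w,y),z)$, and both sides of the second are $(x(y,u),v)(w,z)$. Using $\alphar\circ R=\alphal$ three times, we find
\[
(R^3B,x\ox y\ox z)=(\alphal(R^2B)x,y\ox z)=(x,(\alphal(RB)y,z))=(x\ox y,\alphal(B)z)=(x\ox y\ox z,B).\qedhere
\]
\end{proof}

\begin{definition}
The inner product is \emph{cyclic} if $(B,t)=(t,B)$ for all $B\in\cZ(T^3)$ and $t\in T^3$, or equivalently if $R^3=1$. It is \emph{positive} if $\A$ is a $*$-subalgebra of a $C^*$-algebra and $\Omega$ has a frame, that is, a finite family $(x_j)$ with $\omega=\sum_jx_j\pairing{x_j}{\omega}$ for all $\omega$.
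\end{definition}

The positive definite inner products over local algebras used in \cite{MRLC} have frames \cite[Section 2.2]{MRLC}, so they are positive in this sense. The inner products of the centred Hermitian calculi of \cite{FMR} are cyclic, as the proof of Theorem \ref{thm:centred} will show.

\begin{theorem}
\label{thm:unique}
Suppose that the balanced inner product is positive or cyclic. Then $1+R$ is injective and there is at most one Koszul connection. In particular there is at most one Levi-Civita connection.
\end{theorem}

\begin{proof}
Let $RB=-B$, so that $R^3B=-B$. In the cyclic case this gives $B=0$. In the positive case, Lemma \ref{lem:R} with $t=B^\dagger$ gives
\[
\pairing{B}{B}+\pairing{B^\dagger}{B^\dagger}=0.
\]
The triple tensor products of the elements of a frame form a frame $(y_m)$ of $T^3$, so $\pairing{t}{t}=\sum_m\pairing{y_m}{t}^*\pairing{y_m}{t}$ for all $t\in T^3$. Positivity in the $C^*$-algebra forces every $\pairing{y_m}{B}$ to vanish, and $B=0$.

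Now let $\nablar$ and $\nablar+\alphar(B)$ be Koszul connections. Both are Hermitian, so $B=B^\dagger$ by Lemma \ref{lem:N}. Both have the same $\nablal-\nablar$, so $\alphal(B)=-\alphar(B)$. This map is left and right linear, so $B$ is central and $RB=-B$. Thus $B=0$.
\end{proof}

\subsection{Existence of the Levi-Civita connection}

As in \cite{FMR}, we start from an Hermitian $\sigma$-$\dagger$-bimodule connection $\nablar^0$ and try to remove its torsion $\tau$. The existence of such a $\nablar^0$ is of course necessary. We have
\begin{equation}
\label{eq:tau}
2\tau=\nablar^0-\nablal^0+2\dP,
\end{equation}
so $\dagger\circ\tau\circ\dagger=\tau$ and the right module map $\tau$ is a bimodule map. We call $W:=\alphar^{-1}(\tau)\in\cZ(T^3)$ the \emph{torsion tensor} of $\nablar^0$. It satisfies $\sigma_1W=-W$, and $R(W^\dagger)=W$ by \eqref{eq:alpha-dag}.

\begin{theorem}
\label{thm:exist}
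Suppose that the balanced inner product is cyclic, and let $\nablar^0$ be an Hermitian $\sigma$-$\dagger$-bimodule connection with torsion tensor $W$. A Levi-Civita connection exists if and only if
\begin{equation}
\label{eq:obstruction}
(1-\sigma_1)(R-R^2)W=0.
\end{equation}
It is then unique, and equal to $\nablar^0-\alphar\big((1-R+R^2)W\big)$.
\end{theorem}

\begin{proof}
Put $V=(1-R+R^2)W$ and $\nablar=\nablar^0-\alphar(V)$. Since $R^3=1$ we have $W^\dagger=R^2W$, and then $(RW)^\dagger=RW$ by Lemma \ref{lem:R}. So $V^\dagger=V$ and $\nablar$ is Hermitian. Moreover $(1+R)V=2W$, and \eqref{eq:tau} gives
\[
\nablal-\nablar=\nablal^0-\nablar^0+\alphal(V)+\alphar(V)=2\dP-2\alphar(W)+\alphar((1+R)V)=2\dP.
\]
Thus $\nablar$ is a Koszul connection, and it is the only one by Theorem \ref{thm:unique}. A Levi-Civita connection therefore exists exactly when $\nablar$ is torsion-free. The torsion of $\nablar$ is the image under $\alphar$ of
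\[
W-\tfrac12(1-\sigma_1)V=\tfrac12(1-\sigma_1)(R-R^2)W.\qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:natural}
Suppose that the inner product is balanced, that $c\circ\sigma=c$, and that
\begin{equation}
\label{eq:natural}
\sigma_3\sigma_2\sigma_1(\omega\ox B)=B\ox\omega\quad\text{for all }\omega\in\Omega,\ B\in\cZ(T^3).
\end{equation}
If there is an Hermitian $\sigma$-$\dagger$-bimodule connection $\nablar^0$, with torsion tensor $W$, then there is a unique Levi-Civita connection. It equals $\nablar^0-\alphar((1+4PQ)W)$, where $P=\Psi\ox1$ and $Q=1\ox\Psi$.
\end{corollary}

\begin{proof}
From $\sigma\circ\nablar^0=\nablal^0$ we get $\nablal^0(\omega a)=\nablal^0(\omega)a+\sigma(\omega\ox\dee a)$ and $\nablar^0(a\eta)=a\nablar^0\eta+\sigma(\dee a\ox\eta)$. Comparing \eqref{eq:herm} for the pairs $\omega a,\eta$ and $\omega,a\eta$ gives $(\sigma(\omega\ox\dee a),\eta)=(\omega,\sigma(\dee a\ox\eta))$. The tensors $\omega\ox\dee a\ox\eta$ span $T^3$, so
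\begin{equation}
\label{eq:compatible}
c_2\sigma_1=c_1\sigma_2.
\end{equation}
On $T^4$ this implies $c_3\sigma_2\sigma_3=c_2$ and $c_2\sigma_1\sigma_2=c_1$, whence
\[
c_3\sigma_2\sigma_1\sigma_3\sigma_2\sigma_1=c_3\sigma_2\sigma_3\sigma_1\sigma_2\sigma_1=c_2\sigma_1\sigma_2\sigma_1=c_1\sigma_1=c_1.
\]
Applying this to $\omega\ox B$ and using \eqref{eq:natural} yields $\alphar(\sigma_2\sigma_1B)=\alphal(B)$, so $R=\sigma_2\sigma_1$ on $\cZ(T^3)$. The identity $R\sigma_2=\sigma_1R$ is now the braid relation on $\cZ(T^3)$, and hence $R^3=1$ and $R^2=\sigma_1\sigma_2$. As $\sigma_1W=-W$, we have
\[
(R^2-R)W=(1+\sigma_1)\sigma_2W=4PQW.
\]
This is annihilated by $1-\sigma_1$, and Theorem \ref{thm:exist} completes the proof.
\end{proof}

\begin{remark}
For the canonical flip on a centred bimodule, \eqref{eq:natural} holds for central $\omega$, and so for all $\omega$ by left linearity. A connection $\nablar^0$ is provided by \cite[Proposition 4.23]{FMR}, and Corollary \ref{cor:natural} then reduces to \cite[Theorem 4.24]{FMR}. Example \ref{eg:graph} satisfies the hypotheses of the corollary and has no nonzero central one-forms.
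\end{remark}

\subsection{A Koszul formula}

A trace allows us to permute arguments cyclically even when they are not central, and so to dispense with $\nablar^0$. Koszul formulae for centred bimodules appear in \cite{BGL}, and a construction of connections from a codifferential appears in \cite{MW}. In this subsection we assume, as in \cite{MRLC,FMR}, that $\Psi$ is self-adjoint, so that $(\sigma s,t)=(s,\sigma t)$.

\begin{definition}
An \emph{integral} is a linear functional $\int:\A\to\C$ such that
\begin{enumerate}
\item $\int ab=\int ba$, and $\int ab=0$ for all $b$ only if $a=0$;
\item $\int(x,y)=\int(y,x)$ for all $x,y\in\Omega$;
\item for each $x\in\Omega$ there is $\delta x\in\A$ with $\int(x,\dee a)=\int(\delta x)a$ for all $a\in\A$.
\end{enumerate}
\end{definition}

For $x,y,z\in\Omega$ put $E(x,y,z)=\int(x,\dee(y,z))$ and $D(x,y,z)=\int(\dP x,y\ox z)$, and define
\[
H(x,y,z)=\tfrac12\big(E(z,x,y)+E(y,z,x)-E(x,y,z)\big)+D(y,z,x)-D(z,x,y).
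\]
For exact forms on a closed Riemannian manifold, this is the integral of the classical expression for the Hessian in terms of gradients.

\begin{theorem}
\label{thm:trace}
Suppose that the inner product is balanced, that $\Psi$ is self-adjoint, and that $\A$ has an integral. A Levi-Civita connection exists if and only if, for every $x\in\Omega$, the assignment $y\ox z\mapsto H(x,y,z)$ defines a $\sigma$-invariant linear functional on $T^2$. It is then unique, and determined by
\[
\int(\nablar x,y\ox z)=H(x,y,z)-D(x,y,z).
\]
\end{theorem}

\begin{proof}
The scalar pairings $\int(\cdot,\cdot)$ on $\Omega$ and $T^2$ are non-degenerate, by property 1 and Lemma \ref{lem:app}. For $t=u\ox v$, property 2 gives
\begin{equation}
\label{eq:cyc}
\int((x,t),z)=\int(x,u)(v,z)=\int(t,z\ox x).
\end{equation}
Together with the trace property, this shows that $\int(s,t)=\int(t,s)$ on $T^2$. The definition of $H$ gives
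\begin{equation}
\label{eq:H}
H(x,y,z)+H(y,z,x)=E(z,x,y)+D(y,z,x)-D(x,y,z),
\end{equation}
and $H$ is the only trilinear form with this property, because the cyclic shift has order three. For a $\C$-linear map $S:\Omega\to T^2$, consider the equation
\begin{equation}
\label{eq:S}
\dee(x,y)=(x,(S-\dP)y)+((S+\dP)x,y)\quad\text{for all }x,y\in\Omega.
\end{equation}
Pair it with $z$, integrate, and use \eqref{eq:cyc}. The result is \eqref{eq:H} for the trilinear form $\int(Sx,y\ox z)$. So \eqref{eq:S} is equivalent to
\begin{equation}
\label{eq:SH}
\int(Sx,y\ox z)=H(x,y,z)\quad\text{for all }x,y,z\in\Omega,
\end{equation}
and has at most one solution. If $\nablar$ is a Levi-Civita connection, then $S=\nablar+\dP=\Psi\circ\nablar$ solves \eqref{eq:S} and has $\sigma\circ S=S$. This proves necessity, uniqueness and the formula.

Conversely, assume the condition on $H$. We claim that for all $x,y$ there is $\xi_{x,y}\in\Omega$ with $H(x,y,z)=\int(\xi_{x,y},z)$ for all $z$. Four of the five terms of $H$ have this form, since
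\begin{align*}
E(z,x,y)&=\int(\dee(x,y),z),&E(y,z,x)&=\int(x\,\delta y,z),\\
E(x,y,z)&=\int((\delta x)y,z),&D(y,z,x)&=\int((x,\dP y),z).
\end{align*}
For the fifth put $t=(1-\Psi)(x\ox y)$, and apply \eqref{eq:leibniz} to $z=\sum_i\omega_i(\eta_i,z)$ to get
\[
D(z,x,y)=\int(t,\dP z)=\sum_i\int\big[(t,\dP\omega_i)-\delta\big((t,\omega_i)\big)\big](\eta_i,z).
\]
This proves the claim. Set $Sx=\sum_i\xi_{x,\omega_i}\ox\eta_i$. Since $H(x,\cdot,\cdot)$ is defined on $T^2$,
\[
\int(Sx,y\ox z)=\sum_iH(x,\omega_i,(\eta_i,y)z)=H(x,y,z).
\]
Thus \eqref{eq:SH} holds. It follows that $S$ is linear and solves \eqref{eq:S}, and the $\sigma$-invariance of $H$ gives $\sigma\circ S=S$.

Put $\nablar=S-\dP$. By \eqref{eq:H} for the triple $z,x,y$,
\[
\int(\nablar x,y\ox z)=E(y,z,x)-H(z,x,y)-D(z,x,y),
\]
and the last two terms depend only on $z$ and $x\ox y$. Hence
\[
\int(\nablar(xa)-\nablar(x)a,y\ox z)=E(y,z,xa)-E(ay,z,x)=\int(y,(z,x)\dee a)=\int(x\ox\dee a,y\ox z),
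\]
so $\nablar$ is a connection. It is torsion-free because $\sigma\circ S=S$. Applying $\dagger$ to \eqref{eq:S} shows that $-\dagger\circ S\circ\dagger$ is another solution, so it equals $S$. Therefore $\nablal=S+\dP=\sigma\circ\nablar$, and \eqref{eq:S} says that $\nablar$ is Hermitian.
\end{proof}

\subsection{Centred bimodules and vector fields}
\label{subsec:centred}

We now let $\Omega$ be centred and no longer assume that the inner product is balanced. We take for $\sigma$ the canonical flip \cite{Skeide}, the unique bimodule map that exchanges the factors of $\omega\ox\eta$ whenever one of them is central. It is an involution commuting with $\dagger$, and we put $\Psi=\frac12(1+\sigma)$.

Let $\fg$ be a real Lie algebra of derivations of $\A$ satisfying $X(a^*)=X(a)^*$. We assume that $(a\,\dee b)(X):=aX(b)$ is well-defined on $\Omega$ for each $X\in\fg$, and that only the zero form vanishes on all of $\fg$. We call this a \emph{centred derivation based calculus}. Every centred Hermitian differential calculus of \cite{FMR} is of this kind, since the Hermitian derivations factoring through $\dee$ form a Lie algebra that generates the dual of $\Omega$ \cite[Theorems 3.21 and 3.24]{FMR}. So are the free calculi of \cite{AH25}, since a basis dual to a basis of $\fg$ is central.

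Evaluation at $X$ is a bimodule map, so we can set $(u_1\ox\cdots\ox u_k)(X_1,\dots,X_k)=u_1(X_1)\cdots u_k(X_k)$. A tensor $t$ is determined by its values, by induction using $t=\sum_i(t,\omega_i)\ox\eta_i$. We have
\begin{equation}
\label{eq:eval}
t^\dagger(X_1,\dots,X_k)=(-1)^kt(X_k,\dots,X_1)^*.
\end{equation}
Central forms take central values, so $\sigma_j$ exchanges the arguments $j$ and $j+1$. For $\omega=\sum_ja_j\dee b_j$ and $t=\sum_j\dee a_j\ox\dee b_j$, the Leibniz rule gives
\begin{equation}
\label{eq:cartan}
t(X,Y)-t(Y,X)=X(\omega(Y))-Y(\omega(X))-\omega([X,Y]).
\end{equation}
In particular $JT^2\subset\IM\Psi$.

Given a connection, the map $\nabla_YX:\omega\mapsto Y(\omega(X))-(\nablar\omega)(X,Y)$ is right linear. This is the dual affine connection of \cite{FMR}. We put
\[
\Gamma(X,Y,Z):=\sum_i(\nabla_YX)(\omega_i)\,\eta_i(Z),
\]
which does not depend on how $G$ is written as a sum of simple tensors. We call $\nablar$ \emph{real} if all values of $\Gamma$ are self-adjoint. Up to sign, $\Gamma(X,Y,Z)$ is the inner product of $\nabla_YX$ with $Z$, so this is the reality condition of \cite{Rosenberg,AW}. For the free case of part 2 below, and for criteria for other projective modules of vector fields, see \cite{Rosenberg,TN}.

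\begin{theorem}
\label{thm:centred}
Consider a centred derivation based calculus with any strongly non-degenerate inner product, and put $\rho(X,Y)=G(X,Y)-G(Y,X)$.
\begin{enumerate}
\item An Hermitian torsion-free connection exists if and only if $\rho$ is a Chevalley--Eilenberg cocycle of $\fg$ with values in $\A$.
\item If $\rho=0$, there is a unique real Hermitian torsion-free connection.
\item If the inner product is balanced, then $\rho=0$ is equivalent to $c\circ\sigma=c$. In that case the connection of part 2 is the unique Levi-Civita connection.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The maps $\sigma_1,\sigma_2$ generate an action of $S_3$ on $T^3$, so $\IM(1+\sigma_1)+\IM(1+\sigma_2)$ is the kernel of antisymmetrisation. Thus antisymmetrisation identifies $\Lambda^2$ and $\Lambda^3$ with spaces of alternating maps on $\fg$. The tensors $a_0\dee a_1\ox\dee a_2$ span $T^2$, and $\dee_2$ sends such a tensor to $\dee a_0\wedge\dee a_1\wedge\dee a_2$, the Chevalley--Eilenberg differential of $a_0\dee a_1\wedge\dee a_2$. So $\dee_2G$ is the differential of $\rho$, and Theorem \ref{thm:main} applies.

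2. Let $\nablar$ be Hermitian and torsion-free. By \eqref{eq:cartan} we have $\nabla_YX-\nabla_XY=[Y,X]$, so
\begin{equation}
\label{eq:Gamma1}
\Gamma(X,Y,Z)-\Gamma(Y,X,Z)=G([Y,X],Z).
\end{equation}
Computing $\Gamma$ from $G=\sum_i\eta_i^\dagger\ox\omega_i^\dagger$ and using \eqref{eq:eval}, we find
\[
\Gamma(Z,Y,X)^*=\sum_i\omega_i(X)\big(Y(\eta_i(Z))-(\nablal\eta_i)(Y,Z)\big).
\]
The equation $N(\nablar)=0$ therefore reads
\begin{equation}
\label{eq:Gamma2}
\Gamma(X,Y,Z)+\Gamma(Z,Y,X)^*=Y(G(X,Z)).
\end{equation}

We claim that $I(X,Y,Z):=\Gamma(X,Y,Z)-\Gamma(X,Y,Z)^*$ is given by an element of $T^3$. Since $\cZ(\Omega)$ is $\dagger$-invariant, $\Omega$ has central generators $e_p$ with $e_p^\dagger=-e_p$. Their values are central and self-adjoint. Write $G=\sum_{p,q}e_pg_{pq}\ox e_q$. As $G=\sigma(G^\dagger)=\sum_{p,q}e_pg_{pq}^*\ox e_q$, we may take each $g_{pq}$ self-adjoint. Then
\[
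\Gamma(X,Y,Z)=\sum_{p,q}Y(e_p(X))\,g_{pq}\,e_q(Z)-t(X,Y,Z),\qquad t=\sum_{p,q}\nablar(e_p)g_{pq}\ox e_q.
\]
Derivations preserve the centre of $\A$, so the first sum is self-adjoint. Hence $I=-t-\sigma_1\sigma_2\sigma_1(t^\dagger)\in T^3$.

The right hand sides of \eqref{eq:Gamma1} and \eqref{eq:Gamma2} are self-adjoint. Subtracting from each equation its adjoint shows that $I$ is totally symmetric. Its values are skew-adjoint, so $I^\dagger=I$ by \eqref{eq:eval}. By Theorem \ref{thm:main}, $\nablar+\frac12\alphar(I)$ is Hermitian and torsion-free. Adding $\alphar(B)$ to a connection replaces $\Gamma$ by $\Gamma-B$, so this connection is real. If two real Hermitian torsion-free connections differ by $\alphar(B)$, then $B$ has self-adjoint values. It is also totally symmetric with $B^\dagger=B$, so its values are skew-adjoint, and $B=0$.

3. Let $\xi$ be a central one-form. Then $(\xi,\cdot)$ is a bimodule map, so $\xi':=\alphal(\sigma G)\xi$ equals $\sum_i\omega_i(\xi,\eta_i)$, and $(\omega,\xi')=(\xi,\omega)$ for all $\omega$ by \eqref{eq:G}. Now $\sigma G=G$ exactly when $\xi'=\xi$ for all central $\xi$, that is, when
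\begin{equation}
\label{eq:csym}
(\omega,\xi)=(\xi,\omega)\quad\text{for all }\omega\in\Omega,\ \xi\in\cZ(\Omega).
\end{equation}
This is the condition $c\circ\sigma=c$. Assume it, and let $\nablar$ be the connection of part 2.

By Lemma \ref{lem:app}, $G$ is central, and so are its values. By \eqref{eq:Gamma1} and \eqref{eq:Gamma2}, the commutator $[a,\Gamma(X,Y,Z)]$ is symmetric in $X,Y$ and antisymmetric in $X,Z$, so it vanishes. Write $\nabla_YX=(\xi,\cdot)$. Then $\xi(Z)=\Gamma(X,Y,Z)$ is central and self-adjoint for all $Z$, so $\xi$ is central and $\xi^\dagger=-\xi$. Using \eqref{eq:eval} and \eqref{eq:csym},
\[
(\nablal\omega)(Y,X)=-(\nablar(\omega^\dagger))(X,Y)^*=Y(\omega(X))+(\omega,\xi^\dagger)=Y(\omega(X))-(\xi,\omega)=(\nablar\omega)(X,Y).
\]
Thus $\nablal=\sigma\circ\nablar$.

For uniqueness, note that pairings of central one-forms are central. So \eqref{eq:csym} gives $(B,t)=(t,B)$ whenever $B\in T^3$ and $t$ is a tensor product of three central one-forms. For central $B$ both sides are right linear in $t$. The inner product is therefore cyclic, and Theorem \ref{thm:unique} applies.
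\end{proof}

\subsection{Inner calculi}

Suppose that $\dee a=\theta a-a\theta$ for some $\theta=\theta^\dagger\in\Omega$, that the inner product is balanced, and that the necessary condition \eqref{eq:compatible} holds. Consider the standard connection \cite{DMMM,BMbook}
\[
\nablar^0\omega=\sigma(\theta\ox\omega)-\omega\ox\theta.
\]
Its conjugate is $\nablal^0\omega=\theta\ox\omega-\sigma(\omega\ox\theta)=\sigma(\nablar^0\omega)$. The right hand side of \eqref{eq:herm} equals $\dee(\omega,\eta)+(c_1\sigma_2-c_2\sigma_1)(\omega\ox\theta\ox\eta)$, so $\nablar^0$ is Hermitian. Its torsion is determined by
\begin{equation}
\label{eq:inner}
\tau(\dee a)=-(1-\Psi)(\theta\ox\dee a+\dee a\ox\theta)=-[(1-\Psi)(\theta\ox\theta),a].
\end{equation}

\begin{example}
\label{eg:graph}
Take a finite simple graph without triangles in which vertices at distance two have exactly two common neighbours. In the graph calculus \cite{BMbook}, $\A$ is the algebra of functions on the vertices, $T^k$ has the walks of length $k$ as a basis, $\dagger$ reverses walks, and $\theta$ is the sum of the oriented edges. Let $c$ send a walk $xyx$ to the indicator function of $x$, and all other walks to zero. Let $\sigma$ fix $xyx$ and exchange the two walks from $x$ to $z$ when $x\neq z$.

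Then $\sigma$ fixes $\theta\ox\theta$, which generates a bimodule containing $JT^2$. Both sides of \eqref{eq:compatible} send a walk $wxyz$ to the edge $wz$ if $w,x,y,z$ is a four-cycle or if $w=y$ and $x=z$, and to zero otherwise. There are no closed walks of length one or three, so $\cZ(\Omega)=0$ and $\cZ(T^3)=0$. Corollary \ref{cor:natural} applies, and $\nablar^0$ is the unique Levi-Civita connection.
\end{example}

\begin{example}
\label{eg:pauli}
Let $\A=M_2(\C)$, with Pauli matrices $s_1,s_2,s_3$. Let $\Omega$ be free on central orthonormal elements $e_j=e_j^\dagger$, $j=1,2,3$, and let $\theta=\sum_js_je_j$. No nontrivial combination of the $s_j$ is central, so the forms $a\,\dee b$ span $\Omega$. As $\dim\Omega=12$, this is the universal calculus and $JT^2=0$. Write $e_{jk}=e_j\ox e_k$ and $e_{jkl}=e_j\ox e_k\ox e_l$. Define
\[
\sigma(e_{jk})=\begin{cases}-e_{kj}&\text{if exactly one of }j,k\text{ equals }3,\\ \phantom{-}e_{kj}&\text{otherwise.}\end{cases}
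\]
This is a self-adjoint involution commuting with $\dagger$. It satisfies the braid relation, $c\circ\sigma=c$ and \eqref{eq:compatible}. We have $Re_{jkl}=e_{klj}$, so the inner product is both cyclic and positive.

Here $(1-\Psi)(\theta\ox\theta)=is_3(e_{12}-e_{21})$ and $(e_3,\dee a)=[s_3,a]$, so \eqref{eq:inner} gives $W=-i(e_{123}-e_{213})$. Lemma \ref{lem:N}, applied to the torsion-free connection $\nablar^0-\alphar(W)$, gives
\[
\dee_2G=\wedge(W-W^\dagger)=-i\wedge(e_{123}-e_{213}+e_{321}-e_{312})=0,
\]
because $e_3\wedge e_j=e_j\wedge e_3$ for $j=1,2$. So Hermitian torsion-free connections exist. However,
\[
(R-R^2)W=-i(e_{231}+e_{321}-e_{132}-e_{312})
\]
is a nonzero eigenvector of $\sigma_1$ with eigenvalue $-1$. Thus \eqref{eq:obstruction} fails and there is no Levi-Civita connection. The connection in Theorem \ref{thm:main} therefore cannot always be chosen to be a $\sigma$-$\dagger$-bimodule connection, and \eqref{eq:natural} cannot be replaced by the braid relation in Corollary \ref{cor:natural}.
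\end{example}

\appendix
\section{Strongly non-degenerate inner products}
\label{sec:app}

The following facts are proved for balanced inner products in \cite[Appendix A]{FMR}; see also \cite{AH25,BMbook}. We give the argument to show where balancedness is needed.

\begin{lemma}
\label{lem:app}
For any inner product on $\Omega$, the maps $\alphar$ and $\alphal$ are bijections from $T^{k+1}$ to the right, respectively left, module maps $\Omega\to T^k$, and \eqref{eq:G} holds. If the inner product is balanced, then each of $\alphar(A)$ and $\alphal(A)$ is a bimodule map if and only if $A$ is central. In that case $G$ is central and the pairing on each $T^k$ is non-degenerate.
\end{lemma}

\begin{proof}
The dual basis lemma and strong non-degeneracy provide finitely many $\omega_i,\eta_i$ with $\omega=\sum_i\omega_i(\eta_i,\omega)$ for all $\omega$. Then $(\sum_i(\omega,\omega_i)\eta_i,\zeta)=(\omega,\zeta)$ for all $\zeta$, so $\omega=\sum_i(\omega,\omega_i)\eta_i$. These two expansions show that $F\mapsto\sum_iF(\omega_i)\ox\eta_i$ is inverse to $\alphar$, and that $G=\sum_i\omega_i\ox\eta_i$ has $\alphar(G)=\alphal(G)=\mathrm{Id}$. By \eqref{eq:alpha-dag}, $\alphal$ is bijective and $\alphar(G^\dagger)=\mathrm{Id}$, so $G^\dagger=G$.

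In the balanced case $\alphar(aA-Aa)\omega=a\,\alphar(A)\omega-\alphar(A)(a\omega)$. This proves the claims about centrality for $\alphar$ and $G$, and the claim for $\alphal$ follows from \eqref{eq:alpha-dag}. Non-degeneracy follows by induction from $(s,v\ox t)=(\alphar(s)v,t)$ and the injectivity of $\alphar$.
\end{proof}

\end{document}
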